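\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{rmk}{\textnormal{\textbf{Remark}}}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cP{\mathcal{P}}
\newcommand\eps{\varepsilon}
\newcommand\on[1]{\lVert#1\rVert_e}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Uniform dynamics alternative, its Lipschitz robustness and a sharp regularity threshold for strongly monotone discrete dynamical systems}
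\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a compact dissipative $C^1$-map with strongly positive derivative. We prove a uniform dynamics alternative for all maps that are Lipschitz-close to $F$: an orbit near the attractor either converges to a cycle whose minimal period is a stable period of $F$, or eventually stays a fixed distance $\delta$ away from every orbit ordered with it. The constant $\delta$ depends neither on the orbit nor on the perturbation, and the points of the second kind lie on finitely many Lipschitz hypersurfaces. We then drop differentiability altogether. For strongly monotone maps whose linearizations jump locally by a factor at most $\Theta$ and have Birkhoff contraction ratio at most $\tau<1$, the alternative holds if $\Theta\tau<1$, and it can fail whenever $\Theta\tau\ge1$. In particular, generic convergence to cycles is false for Lipschitz strongly monotone maps. It is also false for $C^\infty$ strongly monotone maps whose derivative is not strongly positive. Our bound on the stable periods is explicit, and has the optimal order in finite dimensions.
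\end{abstract}

\section{Introduction}

Hirsch's generic convergence theorem \cite{H88} says that most precompact orbits of a strongly monotone semiflow approach the set of equilibria, and its proof uses no derivatives. For strongly monotone maps the expected typical behavior is convergence to a cycle, that is, to a periodic orbit. The known general theorems to this effect rest on linearization (see the survey \cite{HS05}). Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT92} obtained the first one, for injective $C^{1,\alpha}$-maps, and Hess and Pol\'a\v{c}ik \cite{PH93} bounded the periods of the stable cycles. Tere\v{s}\v{c}\'ak \cite{T94} and Wang and Yao \cite{WY20} lowered the regularity to $C^1$.

The strongest result so far is the \emph{sharpened dynamics alternative} of Wang and Yao \cite{WY21}. Its standing hypotheses are as follows.

\medskip
\noindent\textbf{(H1)} $X$ is a Banach space ordered by a solid cone $C$.

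\smallskip
\noindent\textbf{(H2)} $F:X\to X$ is a compact $C^1$-map, and every $DF(x)$ is strongly positive.

\smallskip
\noindent\textbf{(H3)} $F$ is pointwise dissipative. Its global attractor is denoted by $A$.
\medskip

\noindent Under (H1)--(H3) they find an integer $m$ such that, for each $x$, either $\omega(x)$ is a linearly stable cycle of minimal period at most $m$, or there is $\delta=\delta(x)>0$ with
\begin{equation}\label{E:old}
\limsup_{n\to\infty}\|F^nx-F^ny\|\ge\delta\qquad\text{whenever } y>x \text{ or } y<x .
\end{equation}
They also show that this persists near $A$, for a smaller cone, along $C^1$-families of compact maps through $F$. Prevalence of convergence to cycles was proved in the same smooth setting in \cite{WYZ,WY22}.

Three questions remain. Is the instability \eqref{E:old} uniform in time, in $x$ and in the perturbation? How large can $m$ be? And is smoothness needed at all? The typical dynamics of continuous, or even Lipschitz, strongly monotone maps is recorded as an open problem in \cite[Section 1]{WYZ}. We answer the first two questions, and we settle the third as far as convergence to cycles is concerned.

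Fix $e\in\Int C$ with $\|e\|=1$. Given a map $G$, a set $D$ of initial points and a cone $K$ with $e\in\Int K$, call $x\in D$ \emph{$\delta$-repelling} if, for every $y\in D$,
\begin{align*}
y>_Kx&\ \Longrightarrow\ G^ny\ge_K G^nx+\delta e\quad\text{for all large }n,\\
y<_Kx&\ \Longrightarrow\ G^ny\le_K G^nx-\delta e\quad\text{for all large }n.
\end{align*}
This gives \eqref{E:old} with $\liminf$ in place of $\limsup$, up to a fixed factor in $\delta$. Let $\cP$ be the set of \emph{stable periods} of $F$, that is, of minimal periods of its linearly stable cycles.

\begin{thmA}[Uniform dynamics alternative and its Lipschitz robustness]
Assume \textup{(H1)--(H3)}, and let $B\supset A$ be bounded and open. Then $\cP$ is finite, and there are a solid cone $K\subset C$, an open set $D$ with $A\subset D\subset B$, numbers $\eps,\delta>0$ and an integer $\nu$ with the following property. Let $G:B\to X$ be any map with
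\begin{equation}\label{E:close}
\sup_B\|G-F\|+\Lip(G-F)\le\eps .
\end{equation}
Then the $G$-orbits of points of $D$ remain in $B$, and:
\begin{enumerate}
\item[\textup{(i)}] For each $x\in D$, either

\textup{(a)} the orbit of $x$ converges to a cycle whose minimal period belongs to $\cP$; or

\textup{(b)} $x$ is $\delta$-repelling.
\item[\textup{(ii)}] The $\delta$-repelling points lie on $\nu$ Lipschitz hypersurfaces.
\item[\textup{(iii)}] If $G$ is $C^1$ and the orbit of $x\in D$ converges to a cycle that is not linearly stable, then $x$ is $\delta'$-repelling for some $\delta'>0$.
\end{enumerate}
For $G=F$, statements \textup{(i)--(iii)} also hold with $D=X$ and $K=C$.
\end{thmA}

The map $G$ need not be differentiable, compact or monotone for $C$. Items (i) and (iii) contain Theorems A and C of \cite{WY21}, with the best possible value $m=\max\cP$. The split between them cannot be avoided. Indeed, if $F(x)=x+x^4\sin(1/x)$ near $0\in\R$, then $F$ has linearly unstable fixed points arbitrarily close to other fixed points. So one cannot have both linear stability in (a) and a uniform $\delta$ in (b). Item (ii) should be compared with the work of Tak\'a\v{c} \cite{Ta92}, where the unstable points are placed on countably many hypersurfaces.

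\begin{corB}[Typical convergence and a limit-set dichotomy]
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item[\textup{(i)}] For every $G$ as in Theorem A, the points satisfying \textup{(a)} contain an open, dense and prevalent subset of $D$.
\item[\textup{(ii)}] If $x<y$ in $X$, then either $\|F^ny-F^nx\|\to0$ and both orbits converge to a linearly stable cycle, or there is $\delta'>0$ with $F^ny\ge F^nx+\delta'e$ for all large $n$.
\end{enumerate}
\end{corB}

We next leave the neighborhood of smooth maps. Let $\tau(L)\in[0,1]$ be the Birkhoff contraction ratio of a strongly positive operator $L$ (see Section \ref{S:pre}). Let $\Theta\ge1$ and $0<\tau<1$. We say that $F$ is \emph{of type $(\Theta,\tau)$ at $z$} if, for all $\Theta'>\Theta$ and $\tau'>\tau$, there are a neighborhood $U$ of $z$ and a set $\cL$ of bounded strongly positive operators such that
\begin{itemize}
\item for all $x,y\in U$ there is $L\in\cL$ with $Fx-Fy=L(x-y)$;
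\item $L\le\Theta'L'$ and $\tau(L)\le\tau'$ for all $L,L'\in\cL$.
\end{itemize}
In $\R^d$, a map satisfying (H2) is of type $(1,\tau)$ on any compact set, for some $\tau<1$. For a nonsmooth example, take $Fx=M(\sigma_1(x_1),\dots,\sigma_d(x_d))$, where $M$ is a matrix with positive entries and the $\sigma_i$ are piecewise $C^1$ with positive slopes that jump by factors at most $\Theta$. This map is of type $(\Theta,\tau)$ if $\tau(M)\le\tau$.

\begin{thmC}[Dynamics alternative without smoothness]
Let $C$ be a normal solid cone, $F:X\to X$ a strongly monotone map, and $A$ a compact set with $\dist(F^nx,A)\to0$ for every $x$. Suppose that $F$ is of type $(\Theta,\tau)$ at every point of $A$, and that
\[\Theta\tau<1 .\]
Then there are $m\ge1$ and $\delta>0$ such that every $x\in X$ is $\delta$-repelling or has an orbit converging to a cycle of minimal period at most $m$. The $\delta$-repelling points lie on finitely many Lipschitz hypersurfaces.
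\end{thmC}

The condition $\Theta\tau<1$ is sharp at every point of the curve $\Theta\tau=1$, already for the standard order of the plane.

\begin{thmD}[Failure of generic convergence to cycles]
Let $X=\R^d$ and $C=\R^d_+$, with $d\ge2$. Each of the following classes contains a strongly monotone map $F$ with bounded range, for which there are a nonempty open set $U$ and a minimal Cantor set $S$ with
\[\omega(x)=S\ \text{ for all }x\in U,\qquad \diam F^n(U)\to0 .\]
\begin{enumerate}
\item[\textup{(i)}] For any given $\lambda>1$: the Lipschitz, everywhere differentiable maps that have strongly positive derivative and are of type $(\lambda,1/\lambda)$ at every point.
\item[\textup{(ii)}] The $C^\infty$-maps.
\end{enumerate}
\end{thmD}

At the points of $U$ both alternatives fail, even in the weak form \eqref{E:old}. Thus neither the continuity of $DF$ nor its strong positivity can be removed from (H2).

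Finally, the bounds for the periods in \cite{PH93,WY21} are obtained by contradiction. Ours is linear in a covering number (Theorem \ref{T:core}), and in finite dimensions it has the right order.

\begin{thmE}[Optimal order of the stable periods]
Let $C$ be a solid cone in $\R^d$, $d\ge2$, and $\cT$ a compact set of strongly positive matrices. There are $\eta_0,c>0$, depending only on $C$ and $\cT$, with the following property. If $F$ is $C^1$, $DF$ takes values in $\cT$, and $\|DF(x)-DF(y)\|\le\eta_0$ whenever $\|x-y\|\le r$, then every linearly stable cycle of diameter $R$ has minimal period at most
\[c\,(1+R/r)^{d-1}.\]
For every $C$ there is a set $\cT$ for which this order is attained.
\end{thmE}

Several ideas in the proofs are borrowed. Passing to a smaller cone is due to Tere\v{s}\v{c}\'ak \cite{T94}, and linearizing along pairs of orbits is used in \cite{T94,WY20,WY21}. We replace the exponential separation theorems used there by an elementary construction of an invariant cone and the Birkhoff--Hopf inequality. The central step counts hyperbolic times in the manner of Pliss \cite{Pl72} and closes the orbit between two of them. It needs only a time window of fixed length, and this is the source of all the uniformity. The counterexamples put circle maps of Denjoy and of Hall \cite{Ha81} on an unordered line, in the spirit of Smale \cite{S76}, using the standard monotone embedding of a difference of increasing maps (see \cite{Sm06}).

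Section \ref{S:pre} contains notations and preliminary lemmas. Section \ref{S:core} proves the alternative for a single orbit, with explicit constants. Theorem A, Corollary B and Theorem C are deduced in Section \ref{S:proofs}, and Theorems D and E are proved in Section \ref{S:sharp}. Section \ref{S:exam} treats a nonsmooth nonlocal perturbation of a periodic parabolic equation.

\section{Notations and preliminary results}\label{S:pre}

A cone $K\subset X$ is closed and convex, with $K\cap(-K)=\{0\}$. It is \emph{solid} if $\Int K\ne\emptyset$. We write $x\le_Ky$, $x<_Ky$, $x\ll_Ky$ if $y-x$ lies in $K$, $K\setminus\{0\}$, $\Int K$ respectively, and omit $K$ when it is clear. A map $G$ is \emph{strongly monotone} if $x<y$ implies $Gx\ll Gy$. A strongly monotone linear operator is called \emph{strongly positive}, and $L\le L'$ means $(L'-L)K\subset K$. A set is \emph{unordered} if it contains no pair $x<y$. Cycles of a monotone map are unordered, since a periodic monotone sequence is constant.

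For $e\in\Int K$, the order norm is $\on v=\inf\{t\ge0:-te\le v\le te\}$. It is bounded by a multiple of $\|v\|$, and $K$ is \emph{normal} if the two norms are equivalent. For a positive operator, $\on L=\on{Le}$. The cone has a \emph{bounded base} if some $l\in X^*$ satisfies $l(v)\ge\|v\|$ on $K$. Such a cone is normal, and its bounded monotone sequences converge, because $\|y-x\|\le l(y)-l(x)$ for $x\le y$. For any cone, precompact monotone sequences converge.

The orbit of $x$ \emph{converges to a cycle} if $\|G^nx-G^nz\|\to0$ for a periodic point $z$. A cycle of minimal period $p$ is \emph{linearly stable} if $DG^p$ has spectral radius at most $1$ at its points. A \emph{Lipschitz hypersurface} is a set $\{y+\psi(y)e:y\in Y\}$, where $Y$ is a closed hyperplane complementary to $e$ and $\psi:Y\to\R$ is Lipschitz. Under (H2)--(H3) the attractor $A$ is compact and invariant, and attracts bounded sets \cite[Theorem 2.4.7]{Hale}.

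For $u\gg0$ and $v\in X$ put
\[\sup(v/u)=\inf\{t:v\le tu\},\quad \inf(v/u)=\sup\{t:v\ge tu\},\quad \osc(v/u)=\sup(v/u)-\inf(v/u).\]
Hilbert's pseudometric on $\Int K$ is $d(u,v)=\log\big(\sup(v/u)/\inf(v/u)\big)$. For strongly positive $L$, let
\[\Delta(L)=\sup_{u,v>0}d(Lu,Lv),\qquad \tau(L)=\tanh\big(\Delta(L)/4\big).\]
The Birkhoff--Hopf theorem (see \cite{EN95}) states that
\begin{equation}\label{E:BH}
\osc(Lv/Lu)\le\tau(L)\osc(v/u)\qquad(u\gg0,\ v\in X).
\end{equation}
A nonempty set $\cL$ of bounded strongly positive operators is \emph{admissible}, with constants $\Theta\ge1$, $0<\tau<1$ and $0<a\le1\le b$, if $\Theta\tau<1$ and
\[L\le\Theta L',\qquad \tau(L)\le\tau,\qquad ae\le Le\le be\qquad\text{for all }L,L'\in\cL .\]

The first two lemmas produce admissible sets. For a set $\cT$ of operators, let $\cT_\eta$ be the set of bounded operators at distance at most $\eta$ from $\cT$.

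\begin{lem}\label{L:cone}
Let $\cT$ be a norm-compact set of compact operators that are strongly positive for $C$. There are $\eta>0$ and a cone $K\subset\Int C\cup\{0\}$ with bounded base, such that $e\in\Int K$ and
\begin{equation}\label{E:inv}
Lv+w\in K\qquad\text{whenever } L\in\cT_\eta,\ v\in K,\ \|w\|\le\eta\|v\| .
\end{equation}
\end{lem}

\begin{proof}
For $s>0$ let $C_s=\{v: v+w\in C\text{ whenever }\|w\|\le s\|v\|\}$. This is a cone contained in $\Int C\cup\{0\}$. It has a bounded base, since any $l\in X^*$ of norm one that is nonnegative on $C$ satisfies $l(v)\ge s\|v\|$ on $C_s$. Each compact subset of $\Int C$ lies in some $C_s$. Choose $s_e>0$ with $e\in C_{s_e}$, and $\alpha>0$ with $Te\ge2\alpha e$ for all $T\in\cT$. If $v\in C_s$ and $P$ is a product of $n$ elements of $\cT$, then $v\ge s\|v\|e$, so that
\[s\|v\|(2\alpha)^ne\le Pv\le s_e^{-1}\|Pv\|e .\]
Hence
\begin{equation}\label{E:lower}
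\|Pv\|\ge s_es(2\alpha)^n\|v\| .
\end{equation}
Choose an integer $k(s)\ge1$ with $s_es\,2^{k(s)}\ge1$.

Let $v_0\in C_s\setminus\{0\}$ and $v_{n+1}=T_nv_n$, with $T_n\in\cT$. Call $n\ge1$ \emph{good} if $\|v_n\|\ge\alpha\|v_{n-1}\|$. By \eqref{E:lower} there is a good index in $[1,k(s)]$. Let $E$ be the set of unit vectors of $C$ in the closure of $\{Tv:T\in\cT,\ \|v\|\le1/\alpha\}$. This set is compact, and $v_n/\|v_n\|\in E$ for good $n$. By strong positivity each $\cT^jE$, $j\ge1$, is a compact subset of $\Int C$. In particular $\cT E\subset C_{s_1}$ for some $s_1$ independent of $s$. So if $n$ is good, then $v_{n+1}\in C_{s_1}$, and \eqref{E:lower} gives another good index in $(n+1,n+1+k(s_1)]$. Consequently, for every $n>k(s)$, the vector $v_n$ is a positive multiple of a point of $\bigcup_{1\le j\le k(s_1)+1}\cT^jE$.

Thus there is $s_0>0$, \emph{independent of $s$}, such that all products of length greater than $k(s)$ map $C_s$ into $C_{s_0}$. After decreasing $s_0$ to take care of the lengths $0,\dots,k(s_e)$, we also have $Pe\in C_{s_0}$ for all products $P$, including the empty one.

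Put $s=s_0/2$ and $q=k(s)+1$. If $u\in C_{s_0}$ and $\|u'-u\|$ is at most a small fixed multiple of $\|u\|$, then $u'\in C_s$. In view of \eqref{E:lower}, we can therefore choose $\eta>0$ such that products of $n$ elements of $\cT_{2\eta}$ map $C_s$ into $C_s$ for $q\le n<2q$, and map a fixed neighborhood of $e$ into $C_s$ for $0\le n<q$. The first property extends to all $n\ge q$ by composition. Define
\[K=\{v\in C_s: Pv\in C_s\text{ for every product $P$ of elements of }\cT_{2\eta}\}.\]
This cone is invariant under $\cT_{2\eta}$ and contains a neighborhood of $e$. Given $L,v,w$ as in \eqref{E:inv}, the Hahn--Banach theorem provides an operator $Q$ with $\|Q\|\le\eta$ and $Qv=w$. Then $Lv+w=(L+Q)v\in K$.
\end{proof}

\begin{lem}\label{L:adm}
Suppose that $\cT$ is bounded, $e\in\Int K$, and \eqref{E:inv} holds. Then there is $\eta_0\in(0,\eta]$ such that the balls $\{L:\|L-T\|\le\eta_0\}$, $T\in\cT$, are admissible for $K$, with constants independent of $T$.
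\end{lem}

\begin{proof}
By \eqref{E:inv} every $L\in\cT_\eta$ is strongly positive, and $\eta\|v\|e\le Lv\le b\|v\|e$ on $K$ for a fixed $b\ge1$. Hence $\Delta(L)\le2\log(b/\eta)$, and $\tau(L)\le\tau$ for a fixed $\tau\in(0,1)$. Choose $\theta\in(0,1]$ with $(1+\theta)\tau<1$. If $L,L'\in\cT_\eta$ and $\|L-L'\|\le\theta\eta$, then for $v\in K$
\[(1+\theta)L'v-Lv=\theta\big(L'v+\theta^{-1}(L'-L)v\big)\in K .\]
Take $\eta_0=\theta\eta/2$, $\Theta=1+\theta$ and $a=\min\{\eta,1\}$.
\end{proof}

In the next two lemmas, $G:W\to X$ is strongly monotone for $K$, and $D\subset W$ is a set of points whose orbits stay in $W$.

\begin{lem}\label{L:repel}
Let $x\in D$, $x_n=G^nx$, $k\ge1$ and $\delta>0$. Suppose that for all large $n$ and all $t\in[0,\delta]$ the points $G^k(x_n\pm te)$ are defined and
\[\pm\big(G^k(x_n\pm te)-x_{n+k}\big)\ge2te .\]
Then $x$ is $\delta$-repelling.
\end{lem}

\begin{proof}
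Let $y\in D$, $y>x$, and put $s_n=\inf\big((G^ny-x_n)/e\big)$. Then $s_n>0$ for $n\ge1$. Monotonicity gives $s_{n+k}\ge2\min\{s_n,\delta\}$ for large $n$. Hence $s_n\ge\delta$ eventually, in each residue class modulo $k$. The case $y<x$ is symmetric.
\end{proof}

\begin{lem}\label{L:hyper}
If $\limsup_n\on{G^nx-G^ny}\le R$ for all $x,y\in D$, then the $\delta$-repelling points lie on at most $1+R/\delta$ Lipschitz hypersurfaces.
\end{lem}

\begin{proof}
If $x^1<\dots<x^k$ are $\delta$-repelling, then $G^nx^k\ge G^nx^1+(k-1)\delta e$ for large $n$, so $k\le1+R/\delta$. Group the $\delta$-repelling points according to the greatest length of such a chain ending at them. Each group is unordered. Write $X=Y\oplus\R e$, with $Y$ a closed hyperplane. Two points $y+te$ and $y'+t'e$ of an unordered set satisfy
\begin{equation}\label{E:graph}
|t-t'|\le\on{y-y'},
\end{equation}
since otherwise they would be strongly ordered. So each group is the graph of a real Lipschitz function on a subset of $Y$, and this function has a Lipschitz extension to $Y$.
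\end{proof}

\section{A quantitative dynamics alternative along one orbit}\label{S:core}

In this section $K$ is a normal solid cone, and balls and diameters refer to $\on\cdot$. All admissible sets have the same constants $\Theta,\tau,a,b$. Put
\[\gamma=\Theta\tau<1,\qquad \beta=\gamma^{-1/3}>1,\qquad \kappa=\frac ab\Big(\frac{1-\tau}{1+\tau}\Big)^2,\qquad \sigma=\frac{\kappa a}{\beta}<1,\]
and let $q\ge1$ be the least integer with $\kappa\beta^q\ge1$. If $L$ belongs to an admissible set and $v>0$, then $d(Lv,e)\le\Delta(L)+\log(b/a)\le\log(1/\kappa)$. That is,
\begin{equation}\label{E:harnack}
Lv\ge\kappa\on{Lv}\,e .
\end{equation}

The following lemma compares an unordered difference along one sequence of operators with the growth of $e$ along another. It is the only place where the product $\Theta\tau$ arises.

\begin{lem}\label{L:sep}
For $0\le k<n$, let $L_k$ and $L_k'$ belong to an admissible set $\cL_k$. If $w_n=L'_{n-1}\cdots L'_0w_0$ does not lie in $K\cup(-K)$, then
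\[\on{w_n}\le2\gamma^n\on{L_{n-1}\cdots L_0}\,\on{w_0}.\]
\end{lem}

\begin{proof}
Let $u=L'_{n-1}\cdots L'_0e$. By \eqref{E:BH}, $\osc(w_n/u)\le\tau^n\osc(w_0/e)\le2\tau^n\on{w_0}$. The hypothesis on $w_n$ gives $\inf(w_n/u)\le0\le\sup(w_n/u)$, so $\pm w_n\le2\tau^n\on{w_0}u$. Finally, $u\le\Theta^nL_{n-1}\cdots L_0e$.
\end{proof}

\begin{thm}\label{T:core}
Let $G:W\to X$ be strongly monotone, let $(x_n)_{n\ge0}$ be an orbit in $W$, and let $r>0$. Assume:
\begin{enumerate}
\item[\textup{(1)}] For each $n$, the closed ball $B_n$ of radius $r$ about $x_n$ lies in $W$, and there is an admissible set $\cL_n$ such that $Gx-Gy\in\cL_n(x-y)$ for all $x,y\in B_n$.
\item[\textup{(2)}] The orbit is covered by $N$ sets of diameter at most $\rho=\frac12\kappa(1-\beta^{-1})r$.
\item[\textup{(3)}] The orbit is precompact, or $K$ has a bounded base.
\end{enumerate}
Put
\begin{equation}\label{E:m}
m=\left\lceil\frac{\log(2/\kappa)+qN\log(1/\sigma)}{\log\beta}\right\rceil,\qquad \delta=rb^{-m}.
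\end{equation}
Then either

\textup{(a)} the orbit converges to a cycle of minimal period at most $m$; or

\textup{(b)} $L_{n+m-1}\cdots L_ne\ge2e$ for every $n\ge0$ and every choice of $L_k\in\cL_k$.

\noindent In case \textup{(b)}, the hypothesis of Lemma \ref{L:repel} holds with $k=m$ and this $\delta$.
\end{thm}

\begin{proof}
By (1), $G$ is $b$-Lipschitz on each $B_n$. So for $0\le t\le\delta$ we have $G^j(x_n\pm te)\in B_{n+j}$ for $j\le m$, and
\[G^m(x_n\pm te)-x_{n+m}=\pm tL_{n+m-1}\cdots L_ne\]
for suitable $L_k\in\cL_k$. This proves the last assertion. Suppose now that (b) fails for some choice of the $L_k$. Shifting the index, we may assume that it fails for $n=0$. We prove (a).

\smallskip
\emph{Step 1: two close times with slow subsequent growth.} For $0\le k\le m$ let $v_k=L_{k-1}\cdots L_0e$ and $t_k=\beta^{-k}\on{v_k}$. By \eqref{E:harnack}, $v_k\ge\kappa\on{v_k}e$. This has two consequences. First, $t_{k+1}\ge\sigma t_k$. Second, $\on{v_m}<2/\kappa$, so that $t_m<\sigma^{qN}$ by \eqref{E:m}.

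Call $i\in\{0,\dots,m\}$ a \emph{record} if $t_i\ge t_k$ for all $i\le k\le m$. Let $i_1<\dots<i_s=m$ be the records. Then $t_{i_1}=\max_kt_k\ge t_0=1$, and
\[t_{i_{l+1}}=\max_{k>i_l}t_k\ge t_{i_l+1}\ge\sigma t_{i_l}.\]
Hence $\sigma^{s-1}\le t_m<\sigma^{qN}$, and $s>qN$. One of the $N$ sets in (2) therefore contains $x_i$ for at least $q+1$ records $i$. So there are records $i$ and $i+p$ with
\[q\le p\le m,\qquad \on{x_{i+p}-x_i}\le\rho .\]
For $0\le k\le p$ we have $\kappa\on{v_i}L_{i+k-1}\cdots L_ie\le v_{i+k}$ and $\on{v_{i+k}}\le\beta^k\on{v_i}$. Thus $\on{L_{i+k-1}\cdots L_i}\le\kappa^{-1}\beta^k$. Repeat this block periodically, setting $\hat L_k=L_{i+(k\bmod p)}$. Since $\kappa^{-1}\le\beta^p$, we get
\begin{equation}\label{E:slow}
\on{\hat L_{k-1}\cdots\hat L_0}\le\kappa^{-1}\beta^{2k}\qquad\text{for all }k\ge0 .
\end{equation}

\emph{Step 2: closing the orbit.} Let $w_k=x_{i+k+p}-x_{i+k}$. If some $w_k$ lies in $K\cup(-K)$, then $(x_{i+k+lp})_{l\ge0}$ is monotone, and it converges by (2) and (3). Otherwise we claim that
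\begin{equation}\label{E:decay}
\on{w_k}\le2\kappa^{-1}\beta^{-k}\rho\qquad\text{for all }k\ge0 .
\end{equation}
This is true for $k=0$. Suppose it is true for all indices $j<k$. For such $j$, each of $x_{i+j}$ and $x_{i+j+p}$ differs from $x_{i+(j\bmod p)}$ by a sum of distinct vectors among $w_0,\dots,w_j$. Such a sum has norm at most $2\kappa^{-1}\rho/(1-\beta^{-1})=r$. By (1), $w_{j+1}=L'_jw_j$ with $L'_j\in\cL_{i+(j\bmod p)}$, the set that contains $\hat L_j$. Lemma \ref{L:sep} and \eqref{E:slow} give
\[\on{w_k}\le2\gamma^k\kappa^{-1}\beta^{2k}\rho=2\kappa^{-1}\beta^{-k}\rho ,\]
which proves \eqref{E:decay}. Hence $(x_{i+lp})_{l\ge0}$ is a Cauchy sequence.

In both cases the orbit converges along one residue class modulo $p$. As $G$ is $b$-Lipschitz on every $B_n$, it converges along all of them, and the limits form a cycle whose minimal period divides $p$.
\end{proof}

\begin{rmk}\label{R:stable}
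By \eqref{E:m}, $m\le c_0N$, where $c_0$ depends only on $\Theta,\tau,a,b$. Suppose that the orbit is a linearly stable cycle and that $DG(x_n)\in\cL_n$ for all $n$. Then (b) is impossible, as it would give $DG^{jm}(x_0)e\ge2^je$ for all $j$. So the minimal period of the cycle is at most $m$.
\end{rmk}

\section{Proofs of Theorem A, Corollary B and Theorem C}\label{S:proofs}

\begin{proof}[Proof of Theorem A]
\emph{Step 1: the cone and the admissible sets.} Put
\[T(x,y)=\int_0^1DF\big(y+s(x-y)\big)\,ds .\]
These operators are compact and strongly positive, and depend continuously on $(x,y)$. Apply Lemmas \ref{L:cone} and \ref{L:adm} to $\cT=\{T(x,y):x,y\in A\}$ to obtain $K$ and $\eta_0$. Until Step 5, the order and the order norm are those of $K$.

Let $A_s$ denote the open $s$-neighborhood of $A$. By compactness there is $r_0>0$ such that $W:=A_{r_0}\subset B$, and $\|T(x,y)-T(x',y')\|\le\eta_0/2$ whenever $x',y'\in A$ and $\|x-x'\|,\|y-y'\|<r_0$. Let $G$ satisfy \eqref{E:close} with $\eps\le\eta_0/2$. By the Hahn--Banach theorem, for all $x,y\in W$,
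\begin{equation}\label{E:lin}
Gx-Gy=\big(T(x,y)+Q\big)(x-y)\qquad\text{for some $Q$ with }\|Q\|\le\eps .
\end{equation}
By \eqref{E:inv}, $G$ is strongly monotone on $W$. Moreover, for $z\in A$, if $x$ and $y$ are at distance less than $r_0$ from $z$, then the operator in \eqref{E:lin} belongs to the admissible set
\[\cL(z)=\{L:\|L-DF(z)\|\le\eta_0\}.\]

\emph{Step 2: a first alternative.} Choose $r>0$ such that $\on v\le r$ implies $\|v\|<r_0/2$, and let $\rho$ be as in Theorem \ref{T:core}. Cover $A$ by $N$ open $\on\cdot$-balls of radius $\rho/2$. Choose $s\le r_0/4$ such that $V:=A_{2s}$ lies in their union.

Since $A$ is compact and invariant and attracts bounded sets, there are $s'\in(0,s]$ and $n_1\ge1$ such that $D:=A_{s'}$ satisfies $F^n(D)\subset A_s$ for all $n\ge0$ and $F^{n_1}(D)\subset A_{s'/2}$. The map $F$ is Lipschitz on $W$. So for small $\eps$ we have $\|G^nx-F^nx\|<s'/2$ for $x\in D$ and $n\le n_1$. Hence $G^{n_1}(D)\subset D$, and all $G$-orbits of points of $D$ stay in $V$.

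Theorem \ref{T:core} applies to these orbits, with $\cL_n=\cL(z_n)$ for a point $z_n\in A$ nearest to $x_n$. It gives $m$ and $\delta_0>0$, independent of $G$ and $x$, such that each $x\in D$ is $\delta_0$-repelling or has an orbit converging to a cycle in $\overline V$ of minimal period at most $m$. All cycles of $F$ lie in $A$, so Remark \ref{R:stable} shows that $\cP\subset\{1,\dots,m\}$.

\smallskip
\emph{Step 3: cycles of $G$ near a cycle of $F$.} Let $Z\subset A$ be the compact set of periodic points of $F$ of minimal period at most $m$. Let $z\in Z$ have minimal period $k$. We claim that there are $\eps_z,\delta_z>0$ with the following property. If $\eps\le\eps_z$, and $z'$ is a periodic point of $G$ of minimal period at most $m$ with $\|z'-z\|<\eps_z$, then:
\begin{itemize}
\item if $z$ is linearly stable, $z'$ has minimal period $k$;
\item if not, every $x\in D$ whose orbit converges to the cycle of $z'$ is $\delta_z$-repelling.
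\end{itemize}
(The first item is a Lipschitz counterpart of \cite[Proposition 4.3]{PH93}.) Since $m!$ is a period of both points, $\sup_{n\ge0}\|G^nz'-F^nz\|$ is as small as we wish when $\eps_z$ is small.

Let $z$ be linearly stable, and put $w_n=G^{n+k}z'-G^nz'$. Then $w_{n+1}\in\cL(F^nz)w_n$. If $w_n\ne0$ for all $n$, then $w_n\notin K\cup(-K)$, because cycles are unordered. Lemma \ref{L:sep} then gives
\[\on{w_n}\le2\gamma^n\on{DF^n(z)}\on{w_0}\to0 ,\]
which is absurd for a nonzero periodic sequence. So $k$ is a period of the cycle of $z'$. It is the minimal one, since the points $G^nz'$, $0\le n<k$, are close to the distinct points $F^nz$.

Let $z$ not be linearly stable. Then $\on{DF^n(\zeta)}\to\infty$ for each $\zeta$ on its cycle. By \eqref{E:harnack} there is $l$ with $DF^l(\zeta)e\ge3e$ for all these $\zeta$. By \eqref{E:lin} and the continuity of $T$, there are a neighborhood $O$ of the cycle and $\delta_z>0$ such that, for small $\eps_z$, all $u\in O$ and all $t\in[0,\delta_z]$,
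\[G^l(u\pm te)-G^lu=\pm tLe,\qquad\text{where }\on{L-DF^l(\zeta)}\le1\text{ for one of the }\zeta .\]
In particular $Le\ge2e$. For small $\eps_z$ the cycle of $z'$ lies in $O$, and Lemma \ref{L:repel} proves the claim.

\smallskip
\emph{Step 4: proof of \textup{(i)--(iii)}.} Cover $Z$ by finitely many open balls with centers $z\in Z$ and radii $\eps_z$. If $\eps$ is small, every cycle of $G$ in $\overline V$ of minimal period at most $m$ meets one of these balls. Otherwise there would be maps $G_j\to F$ uniformly, with cycles of a fixed period $p\le m$ in $\overline V$ that avoid the balls. As $F(\overline V)$ is precompact, a subsequence of these cycles would converge to a cycle of $F$ outside the balls, contradicting the definition of $Z$.

Take such an $\eps$, smaller than the finitely many $\eps_z$, and let $\delta$ be the least of $\delta_0$ and the corresponding $\delta_z$. Then (i) follows from Steps 2 and 3. Item (ii) follows from Lemma \ref{L:hyper}, with $R$ the $\on\cdot$-diameter of $V$. If $G$ is $C^1$, then $DG(u)$ lies in one of the sets $\cL(z)$ for each $u\in\overline V$. So the last paragraph of Step 3 applies with $G$ and its own cycle in place of $F$ and the cycle of $z$. This gives (iii).

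\smallskip
\emph{Step 5: the global statement for $F$.} Let $x\in X$, and choose $n_0\ge1$ with $x'=F^{n_0}x\in D$. Suppose that $x'$ is $\delta'$-repelling for $D$ and $K$. If $y>_Cx$, then $F^{n_0}y\gg_Cx'$. So $y'=x'+te$ belongs to $D$ and satisfies $y'\le_CF^{n_0}y$ for small $t>0$. For large $n$,
\[F^{n+n_0}y\ \ge_C\ F^ny'\ \ge_K\ F^{n+n_0}x+\delta'e .\]
The case $y<_Cx$ is symmetric. Since $K\subset C$, the point $x$ is $\delta'$-repelling for $X$ and $C$. This proves (i) and (iii). Item (ii) follows from Lemma \ref{L:hyper}, because all orbits approach $A$.
\end{proof}

\begin{proof}[Proof of Corollary B]
(i) A finite union of Lipschitz hypersurfaces is closed, and meets each line parallel to $e$ in a finite set. So it is nowhere dense. It is also shy, since all its translates are null for Lebesgue measure on the segment $\{te:0\le t\le1\}$.

(ii) If $x$ or $y$ is $\delta'$-repelling for some $\delta'>0$, the second alternative holds. Otherwise both orbits converge to linearly stable cycles, by Theorem A. Let $p$ be a common period, and put $u=\lim F^{np}x$ and $v=\lim F^{np}y$, so that $u\le v$. If $u=v$, the first alternative holds. If $u<v$, the periodic sequence $F^nv-F^nu$ lies in $\Int C$, and the second alternative holds.
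\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $\Theta'>\Theta$ and $\tau'>\tau$ with $\Theta'\tau'<1$. Cover $A$ by finitely many of the open neighborhoods $U$ in the definition of type. For each of the corresponding sets $\cL$, fix $L_0\in\cL$. Then $L_0e/\Theta'\le Le\le\Theta'L_0e$ for $L\in\cL$, so these sets are admissible with common constants. There is $r>0$ such that every closed $\on\cdot$-ball of radius $r$ centered near $A$ lies in one of the sets $U$. A neighborhood of $A$ is covered by a finite number $N$ of balls of radius $\rho/2$.

Every orbit approaches $A$ and hence is precompact. So Theorem \ref{T:core} applies to a tail of each orbit, with the same $m$ and $\delta$. Lemmas \ref{L:repel} and \ref{L:hyper}, with $W=D=X$, complete the proof.
\end{proof}

\section{Sharpness: proofs of Theorems D and E}\label{S:sharp}

\begin{proof}[Proof of Theorem D]
It suffices to treat $d=2$. For $d>2$ one replaces $F$ by $\iota\circ F\circ\pi$, where
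\[\pi(x)=\Big(x_1,\frac{x_2+\dots+x_d}{d-1}\Big),\qquad \iota(x_1,x_2)=(x_1,x_2,\dots,x_2).\]
Indeed $\pi\circ\iota$ is the identity, $\pi$ preserves $<$, and $\iota$ preserves $\ll$ and Hilbert's pseudometric. So all the stated properties are inherited.

\smallskip
\emph{The common construction.} Let $\varphi$ be a homeomorphism of $\R/\mathbb Z$ with no periodic point and no dense orbit. By Poincar\'e's theory \cite[Section 11.2]{KH}, there is a minimal Cantor set $\Sigma$ that is the $\omega$-limit set of every point. If $I_0$ is a gap of $\Sigma$, the gaps $I_n=\varphi^n(I_0)$ are pairwise disjoint.

Identify the circle with $[0,1)$ so that $0\in I_0$. Then $Y=[0,1)\setminus(I_0\cup I_{-1})$ is a compact subset of $(0,1)$, containing $\Sigma$ and all $I_n$ with $n\ge1$. As a function from $(0,1)$ to $[0,1)$, $\varphi$ has a single jump, which lies in $I_{-1}$. Multiplying by a smooth cut-off function, we get a compactly supported $f:\R\to\R$ that equals $\varphi$ on a neighborhood $Y'$ of $Y$ and is everywhere as smooth as $\varphi$.

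Suppose that $f=g-h$, with $g$ and $h$ bounded, continuous and strictly increasing. Define
\[F(x_1,x_2)=\big(g(x_1)-h(-x_2),\ h(x_1)-g(-x_2)\big).\]
This map is strongly monotone and has bounded range. We have $F(\xi,-\zeta)=(\xi',-\zeta')$, where
\begin{equation}\label{E:embed}
\xi'=f(\xi)+\big(h(\xi)-h(\zeta)\big),\qquad \zeta'=f(\zeta)-\big(h(\xi)-h(\zeta)\big).
\end{equation}
So $S=\{(\xi,-\xi):\xi\in\Sigma\}$ is a minimal Cantor set. Suppose further that there are nondegenerate compact intervals $J_n\subset I_n$, $n\ge n_0\ge1$, such that
\begin{equation}\label{E:trap}
f(J_n)+\big[-|h(J_n)|,\,|h(J_n)|\big]\subset J_{n+1},
\end{equation}
where $|\cdot|$ denotes length. By \eqref{E:embed}, $F$ maps the square $J_n\times(-J_n)$ into the next one. Since $|I_n|\to0$ and the $I_n$ accumulate exactly on $\Sigma$ as $n\to+\infty$, the interior $U$ of the first square has the required properties. It remains to choose $\varphi$, $h$ and $J_n$.

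\smallskip
\emph{Proof of \textup{(ii)}.} By Hall's theorem \cite{Ha81}, there is a $C^\infty$ homeomorphism $\varphi$ of the circle with no periodic point and no dense orbit. It preserves orientation, so $f'\ge0$ near $Y$. Choose $J_n\subset I_n$, $n\ge1$, inductively with $f(J_n)\subset\Int J_{n+1}$. Let $d_n>0$ be the distance from $f(J_n)$ to the complement of $J_{n+1}$.

Take a smooth, compactly supported $\mu_1\ge0$ that vanishes on $Y$ and satisfies $\mu_1\ge-f'$. Take a smooth integrable $\mu_2\ge0$ that vanishes exactly on $\Sigma$ and satisfies $\int_{I_n}\mu_2\le d_n$ for $n\ge1$. It is obtained by summing sufficiently small smooth functions, one for each component of $\R\setminus\Sigma$. Let $h'=\mu_1+\mu_2$ and $g=f+h$. Then $g',h'\ge\mu_2$, so $g$ and $h$ are strictly increasing. They are bounded and smooth, and \eqref{E:trap} holds.

\smallskip
\emph{Proof of \textup{(i)}.} Start from Denjoy's classical $C^1$-diffeomorphism $\varphi_0$, which has $\varphi_0'=1$ on $\Sigma$ \cite[Section 12.2]{KH}. As $n\to\infty$, we have $\varphi_0'\to1$ uniformly on $I_n$, and hence $|I_{n+1}|/|I_n|\to1$. Let $J_n$ be concentric with $I_n$, of length $|I_n|^2$, and let $2J_n$ be its concentric double. Put
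\[c_n=\frac{|J_{n+1}|}{\lambda|J_n|}\ \longrightarrow\ \frac1\lambda .\]
For $n\ge n_0$, with $n_0$ large, replace $\varphi_0$ on $I_n$ by the increasing diffeomorphism onto $I_{n+1}$ with derivative
\[1-(1-c_n)\chi_n+\eps_n\psi_n .\]
Here $\chi_n,\psi_n:\overline{I_n}\to[0,1]$ are continuous and symmetric about the midpoint. The function $\chi_n$ equals $1$ on $J_n$ and vanishes outside $2J_n$. The function $\psi_n$ vanishes on $2J_n$ and at the endpoints, and $\int\psi_n=|I_n|/2$. The number $\eps_n$ is determined by requiring the integral of the derivative to be $|I_{n+1}|$, and $\eps_n\to0$. Call the resulting homeomorphism $\varphi$. It has the same minimal set and the same gaps.

Integrating from the nearer endpoint and using $|J_n|=o(|I_n|)$, we find that $|\varphi-\varphi_0|\le o(1)\dist(\cdot,\Sigma)$ on $I_n$ as $n\to\infty$. At the endpoints of each single gap, the one-sided derivative is still $1$. Hence $\varphi$ is differentiable on $\Sigma$, with derivative $1$. Thus $\varphi'$ exists everywhere, is positive and bounded, and is continuous off $\Sigma$. At a point of $\Sigma$, all its limit values lie in $[1/\lambda,1]$.

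Let $\mu\ge0$ be continuous, bounded and integrable, with zero set a compact neighborhood of $Y$ inside $\Int Y'$. Define $g$ and $h$, with $g-h=f$, by
\[g'=\tfrac12\big(\lambda(|f'|+\mu)+f'\big),\qquad h'=\tfrac12\big(\lambda(|f'|+\mu)-f'\big).\]
Near $Y$ we have $(g',h')=\frac12(\lambda+1,\lambda-1)f'$, and off $\Sigma$ the right-hand sides are continuous. So $g$ and $h$ are bounded, Lipschitz and everywhere differentiable. Their derivatives are positive, and
\begin{equation}\label{E:ratio}
\frac{\lambda-1}{\lambda+1}\le\frac{g'}{h'}\le\frac{\lambda+1}{\lambda-1}.
\end{equation}
By symmetry, $f(J_n)$ is concentric with $J_{n+1}$, and its length is $|J_{n+1}|/\lambda$. Also
\[|h(J_n)|=\tfrac12(\lambda-1)c_n|J_n|=\tfrac12(1-1/\lambda)|J_{n+1}| .\]
So \eqref{E:trap} holds.

It remains to find the type. The Jacobian is
\[DF(x)=\begin{pmatrix}g'(x_1)&h'(-x_2)\\ h'(x_1)&g'(-x_2)\end{pmatrix}.\]
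Let $\cL$ be the closed convex hull of its values on a small ball about a given point. Integration along segments gives $Fx-Fy\in\cL(x-y)$ on this ball. As the ball shrinks, each entry varies on it by a factor at most $\lambda+o(1)$. So $L\le(\lambda+o(1))L'$ for $L,L'\in\cL$. The bounds \eqref{E:ratio} pass to the two columns of each $L\in\cL$. Therefore
\[\Delta(L)=\Big|\log\frac{L_{11}L_{22}}{L_{12}L_{21}}\Big|\le2\log\frac{\lambda+1}{\lambda-1},\]
that is, $\tau(L)\le1/\lambda$. So $F$ is of type $(\lambda,1/\lambda)$ everywhere.
\end{proof}

\begin{rmk}
If $\Theta\tau\ge1$, the map in (i) with $\lambda=1/\tau$ is of type $(\Theta,\tau)$. So the conclusion of Theorem C holds for all maps of type $(\Theta,\tau)$ \emph{if and only if} $\Theta\tau<1$. The maps constructed here are not injective, and we make no claim about the threshold within the class of injective maps.
\end{rmk}

\begin{proof}[Proof of Theorem E]
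\emph{Upper bound.} In finite dimensions \eqref{E:inv} holds with $K=C$, by compactness. Take $\eta_0$ from Lemma \ref{L:adm}. For a cycle $(x_n)$, the sets $\cL_n=\{L:\|L-DF(x_n)\|\le\eta_0\}$ satisfy hypothesis (1) of Theorem \ref{T:core}, with a radius that is a fixed multiple of $r$. The cycle is unordered, so by \eqref{E:graph} its projection along $e$ to a hyperplane is bi-Lipschitz, with fixed constants. Hence hypothesis (2) holds with $N\le c_1(1+R/r)^{d-1}$. Now apply Remark \ref{R:stable}.

\smallskip
\emph{Lower bound.} Choose Euclidean coordinates $(t,z)\in\R\times\R^{d-1}$ such that $\Gamma_{2s}\subset C\subset\Gamma_1$ for some $s>0$, where $\Gamma_s=\{|z|\le st\}$. For $n\ge2$, list the $p=n^{d-1}$ points of the grid $\{1,\dots,n\}^{d-1}$ so that consecutive points are adjacent. Visit the odd-numbered points in increasing order and then the even-numbered ones in decreasing order. This defines a cyclic permutation $\pi$ of the grid with $|\pi v-v|\le2$. Put
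\[f(z)=z+\sum_v\chi(z-v)(\pi v-v),\]
where $\chi$ is smooth, equals $1$ near $0$, and is supported in $|z|\le1/4$. Then $\|Df\|\le M$, with $M\ge1$ independent of $n$. Let $\Lambda=2M/s$ and $\Phi(t,z)=(\Lambda t,f(z))$, so that $D\Phi$ maps $\Gamma_2$ into $\Gamma_s$.

Choose a smooth positive function $\psi$ on $[0,1/4]$, equal to $1/(2\Lambda)$ near $0$ and to $1$ near $1/4$, with $0\le u\psi'(u)\le\psi(u)/10$. This is possible because $\int_0du/u$ diverges. On the ball of radius $1/4$ about each $\hat v=(0,v)$, put
\[\phi(x)=\hat v+\psi(|x-\hat v|)(x-\hat v),\]
and let $\phi$ be the identity elsewhere. Then $D\phi=\psi\cdot(I+Q)$ with $\|Q\|\le1/10$, so $D\phi$ maps $\Gamma_1$ into $\Gamma_2$.

Let $F=\Phi\circ\phi$. Every $L=DF(x)$ satisfies $\|L\|\le2\Lambda$ and $L\Gamma_1\subset\Gamma_s$, and the first coordinate of $L(1,\zeta)$ is at least $1/4$ for $|\zeta|\le1$. These conditions define a compact set $\cT$ of matrices that are strongly positive for $C$. Neither $\cT$ nor the bound on $D^2F$ depends on $n$, so $r$ can be chosen independently of $n$. The points $\hat v$ form a cycle of minimal period $n^{d-1}$ and diameter at most $\sqrt d\,n$. It is linearly stable, since $DF(\hat v)=\operatorname{diag}\big(\frac12,\frac1{2\Lambda}I\big)$.
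\end{proof}

\section{An example}\label{S:exam}

Let $\Omega$ be a smooth bounded domain, and let $X=C(\overline\Omega)$ be ordered by the nonnegative functions. Consider
\begin{equation}\label{E:pde}
u_t=\Delta u+f(t,x,u)+\epsilon\,h\big(t,u(t,\cdot)\big)(x)\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $f$ is $C^1$ and $1$-periodic in $t$, with $uf(t,x,u)<0$ for $|u|\ge R$. The map $h:\R\times X\to X$ is continuous, $1$-periodic in $t$, and Lipschitz in $u$ on bounded sets, uniformly in $t$. For instance, one may take
\[h(t,u)=c(t,\cdot)\max_{\overline\Omega}u\qquad\text{or}\qquad h(t,u)=c(t,\cdot)\int_\Omega|u|\,dx ,\]
with a continuous periodic coefficient $c$ of arbitrary sign. These terms are not differentiable and in general destroy the comparison principle, so the results of \cite{WY21,WY22} do not apply.

For $\epsilon=0$ the period map $F$ satisfies (H1)--(H3), by parabolic regularity and the strong maximum principle. Its attractor $A$ lies in $B=\{\|u\|<R+1\}$. Let $u^\epsilon,v^\epsilon$ be mild solutions of \eqref{E:pde} with initial values $u_0,v_0\in B$. For small $|\epsilon|$, Gronwall's inequality shows that they exist on $[0,1]$ and stay within $O(\epsilon)$ of $u^0,v^0$, and that $w^\epsilon=u^\epsilon-v^\epsilon$ is bounded by a fixed multiple of $\|u_0-v_0\|$. Moreover,
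\[w^\epsilon_t=\Delta w^\epsilon+a^\epsilon w^\epsilon+\epsilon\big(h(t,u^\epsilon)-h(t,v^\epsilon)\big),\qquad a^\epsilon=\int_0^1f_u(t,x,v^\epsilon+sw^\epsilon)\,ds .\]
As $\epsilon\to0$, we have $a^\epsilon\to a^0$ uniformly, also with respect to $u_0,v_0\in B$. A second use of Gronwall's inequality gives
\[\|w^\epsilon(1)-w^0(1)\|\le o(1)\|u_0-v_0\| .\]
So the period map of \eqref{E:pde} satisfies \eqref{E:close} for small $|\epsilon|$.

Theorem A now yields a neighborhood $D$ of $A$ and an integer $\nu$ such that, for each small $|\epsilon|$, every solution starting in $D$ outside $\nu$ Lipschitz hypersurfaces converges to a periodic solution. The least integer period of that solution is the least integer period of some linearly stable periodic solution of the unperturbed equation.

\end{document}
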